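\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dg}{^\circ}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that nine radii allow compact packings with two sizes of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kennedy showed that exactly nine values of $r<1$ allow a compact packing of
the plane by discs of radii $1$ and $r$. We give a short proof that needs no
numerical search and no figures. A small disc touching a large one can be
surrounded in ten ways, and each way yields a polygon. Eight of the polygons
are triangles, quadrilaterals or regular hexagons, and so tile the plane. The
ninth tiles it together with equilateral triangles. The tenth is the regular
pentagon, which fails.
\end{abstract}

\section{Introduction}

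A packing of discs in the plane is \emph{compact} if the segments joining the
centers of tangent discs triangulate the plane. In other words, the neighbors
of each disc form a closed ring around it, each one touching the next
\cite{ft84}. Suppose that the discs are \emph{large}, of radius $1$, or
\emph{small}, of radius $r<1$, and that both kinds are used. For which $r$ can
such a packing be compact? Kennedy \cite{ken} found that the answer is the
list in table \ref{values}. Seven of the values were already known from the
book of Fejes T\'oth \cite{ft64}, and $c_5$ from work of Likos and Henley
\cite{lh}. The purpose of this paper is to give a simpler proof of Kennedy's
theorem.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|l|} \hline
 & decimal & exact value \\ \hline\hline
$c_1$ & 0.637556 & the root of $r^4-10r^2-8r+9$ in $(0,1)$ \\ \hline
$c_2$ & 0.545151 & the larger root of $P$ in $(0,1)$ \\ \hline
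$c_3$ & 0.533296 & the root of $8r^3+3r^2-2r-1$ in $(0,1)$ \\ \hline
$c_4$ & 0.414214 & $\sqrt2-1$ \\ \hline
$c_5$ & 0.386106 & $\bigl(1+2\sqrt3-2\sqrt{1+\sqrt3}\,\bigr)/3$ \\ \hline
$c_6$ & 0.349198 & $\sin15\dg/(1-\sin15\dg)$ \\ \hline
$c_7$ & 0.280776 & $(\sqrt{17}-3)/4$ \\ \hline
$c_8$ & 0.154701 & $2/\sqrt3-1$ \\ \hline
$c_9$ & 0.101021 & $5-2\sqrt6$ \\ \hline
\end{tabular}
\caption{The nine radii, numbered as in \cite{ken}. Here
$P(r)=(7+4\sqrt3)r^4+(20+12\sqrt3)r^3+(6+4\sqrt3)r^2-(20+4\sqrt3)r+3$.}
\label{values}
\end{center}
\end{table}

Kennedy's proof adds up the angles around a small disc and obtains ten
candidates for $r$. One of them is discarded by a numerical search through the
angle sums around a large disc. For each of the other nine, a packing is
exhibited in a figure, and $r$ is computed from the figure. We keep his first
step, arranged so that the ten candidates can be written down at once, and
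replace the other two. The search becomes a remark about divisibility by $5$.
The nine figures are replaced by one construction, with a supplement for
$c_2$. It turns the ring around a small disc into a polygon, and the angle
equation of that ring is all that is needed to make the pieces fit. It never
uses the value of $r$ or a list of the rings around a large disc.

The packings themselves are not new, nor is the idea of viewing them as
tilings with large discs at the corners. Kennedy uses such tilings to describe
the possible packings for a given radius, a question we do not take up; see
also the survey \cite{fer}. The tiling we need for $c_2$ is the one known as
the twisted kagome lattice, and is among the shield tilings classified by
Fernique and Sizova \cite{fs}. The facts we use about pentagons and
quadrilaterals are classical \cite{gs}, and we recall their proofs.

For each of the nine radii, the greatest density is attained by a compact
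packing. This was proved by B\'edaride and Fernique \cite{bf}, who completed
work of Heppes and Kennedy. With three sizes of discs there are $164$ pairs of
radii that allow a compact packing \cite{fhs}.

\section{Values of $r$ that can occur}
\label{necessary}

\begin{theorem}
Let $0<r<1$. The plane has a compact packing by discs of radii $1$ and $r$,
with both radii present, if and only if $r$ is one of the nine numbers in
table \ref{values}.
\end{theorem}

We prove ``only if'' in this section and ``if'' in the next. Both directions
come from a single equation, which says that the ring around a small disc
closes up.

The centers of three mutually tangent discs form a \emph{contact triangle},
and we call its vertices large or small after their discs. Define acute angles
$a$ and $b$ by
\[
\sin a=\frac1{1+r},\qquad \cos b=\frac r{1+r}.
\]
The angle of a contact triangle at a small vertex is $2a$, $b$ or $60\dg$,
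according as two, one or none of the other vertices are large. As $r$ goes
from $0$ to $1$, the angle $a$ decreases from $90\dg$ to $30\dg$, and $b$
decreases from $90\dg$ to $60\dg$.

\case{The ten rings:}
A triangulation is connected, so in a compact packing some small disc touches
a large one. The angles at the center of such a small disc are all at least
$60\dg$, and some are greater, so it has at most five neighbors. Let $m$ of
them be large. Going around the ring, let $k_1,\dots,k_m\ge0$ be the numbers
of small discs between one large neighbor and the next. We call these numbers
the \emph{gaps}. The angle from one large neighbor to the next across a gap
$k$ is $2\gamma_k$, where
\[
\gamma_0=a,\qquad \gamma_k=b+(k-1)\,30\dg\quad(k\ge1).
\]
Thus $k_1+\dots+k_m\le5-m$ and
\begin{equation}
\gamma_{k_1}+\dots+\gamma_{k_m}=180\dg. \label{ring}
\end{equation}
Since $\gamma_k<180\dg$ for $k\le4$, we have $m\ge2$. Since
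$\gamma_0,\gamma_1<90\dg$, the case $m=2$ requires a gap of at least $2$. Up
to cyclic order, this leaves the ten rings of table \ref{rings}.

For each of them, (\ref{ring}) has exactly one solution $r\in(0,1)$. Indeed,
the left side is continuous and strictly decreasing in $r$. Its limit at $r=0$
exceeds $180\dg$, and at $r=1$ it equals
$(m+k_1+\dots+k_m)\,30\dg\le150\dg$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|c|l|} \hline
$m$ & gaps & equation (\ref{ring}) & $r$ & polygon \\ \hline\hline
2 & $(0,2)$ & $a+b=150\dg$ & $c_9$ & triangle \\
  & $(1,2)$ & $2b=150\dg$ & $c_6$ & triangle \\
  & $(0,3)$ & $a+b=120\dg$ & $c_5$ & regular hexagon \\ \hline
3 & $(0,0,0)$ & $3a=180\dg$ & $c_8$ & triangle \\
  & $(0,0,1)$ & $2a+b=180\dg$ & $c_7$ & triangle \\
  & $(0,1,1)$ & $a+2b=180\dg$ & $c_3$ & triangle \\
  & $(0,0,2)$ & $2a+b=150\dg$ & $c_2$ & shield \\ \hline
4 & $(0,0,0,0)$ & $4a=180\dg$ & $c_4$ & quadrilateral \\
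  & $(0,0,0,1)$ & $3a+b=180\dg$ & $c_1$ & quadrilateral \\ \hline
5 & $(0,0,0,0,0)$ & $5a=180\dg$ & & regular pentagon \\ \hline
\end{tabular}
\caption{The rings around a small disc that touches a large one. The polygons
for the first nine are built in section \ref{sufficient}.}
\label{rings}
\end{center}
\end{table}

\case{The pentagon fails:}
Suppose that every small disc touching a large one has the last ring in the
table. Then $a=36\dg$. Take a large disc with $p\ge1$ small neighbors. Each of
them belongs to two triangles at its center, both with angle $90\dg-a=54\dg$
there, and all other triangles at its center are equilateral. So
$108p+60q=360$ for some integer $q\ge0$. This makes $p$ a multiple of $5$, and
then $108p>360$, a contradiction. Hence one of the first nine rings occurs,
and $r$ solves its equation.

\case{The exact values:}
It remains to match these nine solutions with table \ref{values}. The
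equations $b=75\dg$, $a=60\dg$ and $a=45\dg$ give $c_6$, $c_8$ and $c_4$
directly. For the others, put $x=\sin a=1/(1+r)$ and $y=\cos b=r/(1+r)$. The
first three lines below are $\cos b=-\cos3a$, $\sin a=\sin2b$ and
$\cos b=-\cos2a$, the first two after squaring. The last three are the
identity
\[
\cos^2u+\cos^2b-2\cos u\cos b\cos(u+b)=\sin^2(u+b),
\]
with $u=a-90\dg$ for $c_5$ and $c_9$, and $u=2a$ for $c_2$. The right column
is obtained by clearing denominators.
\[
\begin{array}{lll}
c_1: & y^2=(1-x^2)(4x^2-1)^2, & r^4-10r^2-8r+9=0,\\[2pt]
c_3: & x^2=4y^2(1-y^2), & 8r^3+3r^2-2r-1=0,\\[2pt]
c_7: & y=2x^2-1, & 2r^2+3r-1=0,\\[2pt]
c_5: & x^2+y^2-\sqrt3\,xy=\frac14, & 3r^2-(2+4\sqrt3)r+3=0,\\[2pt]
c_9: & x^2+y^2-xy=\frac34, & r^2-10r+1=0,\\[2pt]
c_2: & (1-2x^2)^2+y^2+\sqrt3\,(1-2x^2)y=\frac14,\quad & P(r)=0.
\end{array}
\]
Each of the first five polynomials has only one root in $(0,1)$: the first is
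decreasing there, and Descartes' rule of signs or the quadratic formula
settles the others. By Descartes' rule $P$ has at most two positive roots.
Since $P(0)>0$, $P(c_4)<0$ and $P(1)>0$, there is one on each side of $c_4$.
At $r=c_4$ we have $2a+b>90\dg+60\dg$, so the solution of $2a+b=150\dg$ is the
larger root. This proves the ``only if'' part of the theorem.

\section{Construction of the packings}
\label{sufficient}

Fix one of the first nine rings in table \ref{rings}, and let $r$ be the
solution of (\ref{ring}). We will use the ring to build a polygon, and then
tile the plane with it.

For $k=0,1$, let $T_k$ be the isosceles triangle with legs $1+r$ and apex
angle $2\gamma_k$. We mark its apex as small and its other two vertices as
large. Then $T_0$ is a contact triangle, while $T_1$ has height $r$ and base
$2\sqrt{1+2r}>2$. By a \emph{tile} we mean a polygon that is cut, edge to
edge, into contact triangles and copies of $T_1$, with consistent marks, so
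that the only vertices on its boundary are its corners and these are all
large.

\begin{lemma}
\label{tiles}
In any edge-to-edge tiling of the plane by tiles, the discs of radius $1$ at
the large vertices and of radius $r$ at the small vertices form a compact
packing.
\end{lemma}

\noindent{\it Proof.}
The triangles of the tiles triangulate the plane. The base of $T_1$ is longer
than any other edge, so the copies of $T_1$ pair up along their bases into
rhombi. Cut each rhombus along its other diagonal instead. This diagonal joins
the two small vertices and has length $2r$, so now every triangle is a contact
triangle.

In a contact triangle each side is covered by the discs at its ends, so the
disc at the third vertex does not meet that side. Every disc therefore lies in
the interior of the union of the triangles around its center. If two discs
meet, their centers are then vertices of a common triangle. So the discs do
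not overlap, and the tangent pairs are exactly the edges of the triangulation.
\hfill$\Box$

\medskip

Recall that the regular hexagon, every triangle and every convex quadrilateral
tile the plane edge to edge. (A triangle or quadrilateral, together with its
image under the half-turn about the midpoint of a side, forms a parallelogram
or a centrally symmetric hexagon, whose translates tile the plane.) By the
lemma, a tile of any of these shapes gives a compact packing. Both radii occur
as soon as the tile has a small vertex, as ours will.

\case{Rings with all gaps at most $1$ ($r=c_1,c_3,c_4,c_7,c_8$):}
Place the triangles $T_{k_1},\dots,T_{k_m}$ side by side around a common apex.
By (\ref{ring}) they close up, and their bases bound a convex $m$-gon
inscribed in a circle of radius $1+r$. This is a tile, and $m$ is $3$ or $4$,
so we are done.

\case{Rings with a gap $k\ge2$ ($r=c_2,c_5,c_6,c_9$):}
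Start with a regular polygon with center $O$, side $2r$ and small vertices.
For $k=2$ it is a triangle. For $k=3$ it is a hexagon, which we cut into six
triangles at a small vertex $O$. In both cases its angles are $(k-1)\,60\dg$.
On each side erect, outwards, a contact triangle with a large apex. This
produces a star with three or six large tips.

Between two adjacent tips the star has a notch with sides of length $1+r$. The
interior angle of the star at the bottom of the notch is
\[
2b+(k-1)\,60\dg=2\gamma_k .
\]
So by (\ref{ring}), the angle of the notch is exactly filled by the triangles
that correspond to the remaining gaps of the ring. These are one $T_0$ for
$(0,2)$ and $(0,3)$, one $T_1$ for $(1,2)$, and two copies of $T_0$ for
$(0,0,2)$. Fill every notch in this way. The fillings do not overlap, since
the rays from $O$ through the tips separate them. We obtain a tile with the
same symmetries as the star.

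If a single triangle fills each notch, then its base joins two adjacent tips.
The tile is an equilateral triangle or a regular hexagon, and we are done.

There remains the ring $(0,0,2)$, for which the tile is a \emph{shield}: a
hexagon with sides of length $2$ and the symmetries of an equilateral
triangle. Its three mirror lines cut it into six congruent triangles $OMN$,
with $MN=2$ and an angle of $60\dg$ at $O$. Attach a copy of $OMN$ along $MN$
to each side of an equilateral triangle of side $2$, so that an $M$ meets an
$N$ at each of its vertices. The three angles at such a vertex add up to
$180\dg$, so the four pieces form a larger equilateral triangle, whose corners
are the three copies of $O$. Cover the plane by reflecting this triangle
repeatedly in its sides. Around each copy of $O$, six copies of $OMN$
reassemble into a shield. Thus the plane is tiled edge to edge by shields and
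equilateral triangles of side $2$. The latter, with three large vertices, are
tiles too, so lemma \ref{tiles} applies. This completes the proof of the
theorem. \hfill$\Box$

\end{document}
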